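\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{remark}{\indent\sc Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the limit theorem for transformation models\\
with a change-point at a covariate threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of Kosorok and Song for
right-censored transformation models whose regression coefficients change at
an unknown threshold of a covariate. The nonparametric maximum likelihood
estimator is strongly consistent, the threshold is estimated at rate $n$ with
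a limit governed by a compound Poisson process, and the other parameters are
estimated as efficiently as when the threshold is known. We deduce the rate
$n$ from consistency alone, by comparison with a random walk of negative
drift. A telescoping sum bounds the estimated baseline, and a coupling gives
asymptotic independence. The original statement needs two nondegeneracy
provisos, and we show by example that it fails without either of them.
\end{abstract}

\section{Introduction}
A transformation model with a covariate threshold describes a failure time
$T$, given a covariate process $Z=(Z_1,Z_2)$ in $\re^{d-q}\times\re^q$ and a
real covariate $Y$, by
\begin{equation}\label{model}
P(T>t\mid Z,Y)=\Lambda\left(\int_0^t
e^{\beta'Z(s)+[\alpha+\eta'Z_2(s)]\ind\{Y>\zeta\}}\,dA(s)\right).
\end{equation}
The decreasing function $\Lambda$ is given. The unknowns are the coefficients
$(\alpha,\eta,\beta)$, the increasing baseline $A$ and the threshold $\zeta$.
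The choices $\Lambda(u)=e^{-u}$ and $\Lambda(u)=1/(1+u)$ give proportional
hazards and proportional odds. Our subject is the nonparametric maximum
likelihood estimator (NPMLE) from right-censored data.

For models without a threshold, the theory of the NPMLE goes back to Murphy
\cite{m94,m95}, and was developed in \cite{mrv97,p98,sv04,klf04}, among other
papers. We use two of Murphy's devices. One is the comparison of the NPMLE
with a discretized true baseline, to prove consistency. The other is the
inversion of the information operator by the Fredholm alternative.

The link between change-point estimators and random walks is due to Hinkley
\cite{h70}. Chan \cite{c93} obtained the rate $n$ and a compound Poisson limit
in threshold autoregression, and Koul and Qian \cite{kq02} did so in two-phase
regression. Pons \cite{p03} treated the Cox model through the partial
likelihood; see \cite{dcz22} for an extension to change hyperplanes. Kosorok
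and Song \cite{ks06,ks07} treated the general model~(\ref{model}), where no
partial likelihood removes $A$. Their main result (theorems~1 and~3--6 of
\cite{ks06}) gives consistency, the rate $n$ and limit law for the threshold,
and adaptive efficiency for the other parameters. We know of no other proof
for this model. We do not discuss their resampling methods or tests.

Our proof simplifies theirs at three points. The main one is the rate. In
\cite{ks06} the baseline is reparameterized, the limiting likelihood is shown
to be locally concave, and the likelihood process is shown to converge weakly.
This gives preliminary $\sqrt n$ rates, which are refined by a second-order
expansion and peeling. We need none of these steps. We compare the NPMLE with
the parameter that has the true threshold but the \emph{estimated}
coefficients and baseline. The idea of holding the regular parameters fixed
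comes from the parametric theory \cite{c93,kq02}. Here it makes the singular
part of the likelihood cancel exactly, and what remains is dominated by a
random walk of negative drift. It follows that only $O_P(1)$ subjects are
assigned to the wrong regime, which also explains adaptivity.

Second, we bound the estimated baseline by one explicit inequality. This
replaces the argument by contradiction with a partition of the time axis,
which \cite{ks06} inherits from \cite{m94}. Third, we read the limit law from
the finite list of observations near the threshold, and obtain independence by
a routine coupling. This replaces characteristic functions, a tightness proof
and an argmax theorem. The need to track jump locations, and not only the
Skorohod limit, was pointed out in \cite{lbm09,ss11}; see also \cite{f04}. Our
lists are an elementary way of doing so.

The statement in \cite{ks06} needs two provisos. For the rate, the censoring
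condition must also hold at the threshold itself. For the limit law of the
threshold estimator, the limit process must not have tied maxima, as is also
assumed in \cite{ss11}. Neither proviso is a cost of our method, since the
statement is false if either is dropped.

Sections~2 and~3 set out the conditions and the estimator. Section~4 treats
consistency, section~5 the information operator, section~6 the rate and
section~7 the limit laws. Section~8 contains the counterexamples that justify
the two provisos. Proofs are collected in section~9, except that of the rate
theorem.

\section{The data and the model conditions}
We observe independent copies $X_1,\ldots,X_n$ of $X=(V,\delta,Z,Y)$, where
$V=T\wedge C$, $\delta=\ind\{T\le C\}$, and the censoring time $C$ lies in a
finite interval $[0,\tau]$. Write $\gamma=(\alpha,\eta,\beta)$,
$\psi=(\gamma,A)$ and $\theta=(\psi,\zeta)$, with subscript $0$ for true
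values. The exponent in~(\ref{model}) is $\gamma'Z^\zeta(s)$, where
\[
Z^\zeta(s)=\bigl(\ind\{Y>\zeta\},\ \ind\{Y>\zeta\}Z_2(s),\ Z(s)\bigr).
\]
Let $P$ be the true law, $\pp_n$ the empirical measure and
$\GG_n=\sqrt n(\pp_n-P)$. The letter $K$ denotes constants that depend neither
on $n$ nor on the data. Weak convergence $\leadsto$ is meant as in
\cite{vw96}, with outer or inner probabilities where needed.

Let $\mathcal A$ be the set of nondecreasing right-continuous real functions
on $[0,\tau]$ that vanish at $0$, and put $\|\psi\|=|\gamma|+\|A\|_\infty$.
Let $BV$ be the space of all functions of bounded variation on $[0,\tau]$,
with $\|f\|_v$ equal to $\|f\|_\infty$ plus the total variation. This norm is
complete and submultiplicative. Integration by parts gives
\begin{equation}\label{parts}
\Bigl|\int f\,d(A_1-A_2)\Bigr|\le\|f\|_v\,\|A_1-A_2\|_\infty,
\qquad f\in BV,\quad A_1,A_2\in\mathcal A .
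\end{equation}

The following conditions are in force throughout.
\begin{itemize}
\item[A1:] $C$ and $T$ are independent given $(Z,Y)$, and
$P(C=\tau\mid Z,Y)>0$ almost surely.
\item[A2:] $Z$ is left-continuous and $\|Z\|_v\le m_0$ for a constant $m_0$.
\item[B1:] $\zeta_0$ lies in a known bounded interval $(a,b)$.
\item[B2:] Near $\zeta_0$, $Y$ has a positive continuous density, with value
$\lambda$ at $\zeta_0$. The law $\LL_y$ of $(C,Z)$ given $Y=y$ has weak limits
$\LL_-$ as $y\uparrow\zeta_0$ and $\LL_+$ as $y\downarrow\zeta_0$.
\item[B3:] Under each of $\LL_-$ and $\LL_+$, $\mathrm{var}\,Z(t)$ is positive
definite for some $t\in(0,\tau]$.
\item[C1:] $\gamma_0$ lies in a known bounded open set $\Gamma$.
\item[C2:] $(\alpha_0,\eta_0)\ne0$.
\item[C3:] $A_0\in\mathcal A$ is continuous and strictly increasing.
\item[D1:] $G=-\log\Lambda$ has three continuous derivatives on $[0,\infty)$,
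with $G(0)=0$, $\dot G>0$ and $\ddot\Lambda>0$.
\item[D2:] $u^{c_0}\Lambda(u)$ and $u^{1+c_0}\dot\Lambda(u)$ are bounded for
some $c_0>0$.
\end{itemize}

These are the conditions of \cite{ks06}, with the same labels, less some
requirements that we do not use. The bound in A2 includes a bound on $|Z|$, as
it does in the proofs there. In B2, paths of $Z$ carry the $L_1(dA_0)$
distance, so convergence in the uniform or the Skorohod topology suffices. We
understand A1 and A2 to hold under $\LL_\pm$ as well. In particular
$\LL_\pm(C=\tau\mid Z)>0$ almost surely, which is the first proviso.

Condition B3 enters only through the following lemma.

\begin{lemma}\label{l:lin}
Let $\LL$ be $\LL_-$, $\LL_+$, or $\LL_y$ with $y\ne\zeta_0$ close enough to
$\zeta_0$. If $v\in\re^d$ and a nonrandom function $f$ satisfy
$v'Z(t)+f(t)=0$ almost everywhere for $\LL\times dA_0$, then $v=0$, and $f=0$
almost everywhere for $dA_0$.
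\end{lemma}

\section{Nonparametric maximum likelihood estimation}
Put $g_0=-\log\Lambda$ and $g_1=-\log(-\dot\Lambda)$. By D1 and D2, both have
two continuous derivatives, and for $\delta=0,1$ and $u\ge0$,
\begin{equation}\label{growth}
\dot g_\delta(u)>0,\qquad g_\delta(u)\ge(\delta+c_0)\log(1+u)-K .
\end{equation}
Define
\[
e_\theta(t)=\ind\{V\ge t\}e^{\gamma'Z^\zeta(t)},\qquad
R_\theta f=\int fe_\theta\,dA,\qquad
l_\theta=\delta\gamma'Z^\zeta(V)-g_\delta(R_\theta1).
\]
If $dA=\varphi\,dA_0$, then under $\theta$ the pair $(V,\delta)$ has
conditional density $p_\theta=\varphi(V)^\delta e^{l_\theta}$ given $(C,Z,Y)$.
The dominating measure is $dA_0$ on $[0,C]\times\{1\}$ plus a unit mass at
$(C,0)$. The log-likelihood of \cite{ks06} uses the jumps $\Delta A$ in place
of a density:
\[
L_n(\theta)=\pp_n\bigl\{\delta\log(n\Delta A(V))+l_\theta\bigr\}.
\]
The NPMLE $\hat\theta_n=(\hat\psi_n,\hat\zeta_n)$ is any measurable maximizer
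of $L_n$ over $\bar\Gamma\times\mathcal A\times[a,b]$.

Let $\HH=\re^{1+q+d}\times BV$, with norm $|c|+\|f\|_v$ for $h=(c,f)$ and unit
ball $\HH_1$. We identify $\psi$ with the functional
$\psi(h)=c'\gamma+\int f\,dA$. By~(\ref{parts}), and because
$\|\ind_{[0,t]}\|_v\le2$, the distance $\|\psi-\psi_0\|$ is equivalent to the
distance in $\ell^\infty(\HH_1)$. The score at $s=0$ of the path
$s\mapsto(\gamma+sc,\int_0^{\cdot}(1+sf)\,dA,\zeta)$ is
\[
U_\theta h=\delta r_h(V)-\dot g_\delta(R_\theta1)\,R_\theta r_h,
\qquad r_h(t)=c'Z^\zeta(t)+f(t).
\]
We write $e_0,R_0,l_0,U_0$ when $\theta=\theta_0$. Differentiating the total
mass of $p_\theta$ along the path shows that $P_\theta U_\theta h=0$ whenever
$dA/dA_0$ exists and is bounded.

Let $W_\theta(t)=\dot g_\delta(R_\theta1)e_\theta(t)$,
$F_n(t)=\pp_n\delta\ind\{V\le t\}$ and $F(t)=P\delta\ind\{V\le t\}$. The
equations $\pp_nU_{\hat\theta_n}(0,f)=0$ and $PU_0(0,f)=0$, for all $f\in BV$,
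say that
\begin{equation}\label{self}
dF_n=\hat w_n\,d\hat A_n,\qquad dF=w_0\,dA_0,\qquad\text{where}\quad
\hat w_n=\pp_nW_{\hat\theta_n},\quad w_0=PW_{\theta_0}.
\end{equation}

\begin{lemma}\label{l:reg}
Fix $M<\infty$, and let $\gamma\in\bar\Gamma$, $A(\tau)\le M$, $\zeta\in\re$
and $h\in\HH_1$.
\begin{itemize}
\item[(i)] $\|W_\theta\|_v\le K$ and $W_\theta\ge K^{-1}\ind\{V=\tau\}$.
\item[(ii)] $l_\theta$ and $U_\theta h$ are Lipschitz in $\psi$, uniformly in
$X$, $\zeta$ and $h$.
\item[(iii)] The classes $\{l_\theta\}$ and $\{U_\theta h\}$ are uniformly
bounded and $P$-Donsker.
\end{itemize}
\end{lemma}

Note that $P(V=\tau)>0$ by A1 and D1, so $w_0$ is bounded away from zero.

\section{Consistency}
The next inequality controls the size of the baseline over the whole parameter
space.

\begin{lemma}\label{l:bound}
Almost surely, for all $n$ and $\theta$, with $B=\log(1+A)$,
\begin{equation}\label{coercive}
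L_n(\theta)\le K+\log(1+B(\tau))-c_0\,\pp_n\{V=\tau\}\,B(\tau).
\end{equation}
Hence there is a constant $M$ such that, almost surely for all large $n$, the
maximum of $L_n$ is attained and every maximizer has $A(\tau)\le M$.
\end{lemma}

\begin{theorem}\label{t:cons}
$\|\hat\psi_n-\psi_0\|+|\hat\zeta_n-\zeta_0|\to0$ almost surely.
\end{theorem}

\section{The information operator for the regular parameters}
In this section $\zeta=\zeta_0$. Define a bounded operator $\sigma$ on $\HH$ by
\[
\sigma h=\Bigl(P\!\int k_hZ^{\zeta_0}\,dA_0,\ Pk_h(\cdot)\Bigr),\qquad
k_h(t)=e_0(t)\bigl\{\dot g_\delta(R_01)\,r_h(t)
+\ddot g_\delta(R_01)\,R_0r_h\bigr\}.
\]
For $h=(c,f)$, let $\psi^h=(c,\int_0^{\cdot}f\,dA_0)$ be the direction of the
corresponding path through $\psi_0$.

\begin{lemma}\label{l:info}
As $\|\psi-\psi_0\|\to0$, uniformly in $h\in\HH_1$,
\begin{equation}\label{deriv}
PU_{(\psi,\zeta_0)}h=-(\psi-\psi_0)(\sigma h)+o(\|\psi-\psi_0\|).
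\end{equation}
Moreover $P[U_0\tilde h\cdot U_0h]=\psi^{\tilde h}(\sigma h)$ for all
$h,\tilde h\in\HH$, and $\sigma$ has a bounded inverse on $\HH$.
\end{lemma}

\section{The convergence rate of the change-point estimator}
Let $\xi_\psi(X)$ be the change in $l_{(\psi,\zeta_0)}$ when the subject is
moved to the wrong regime, that is, when $\ind\{Y>\zeta_0\}$ is replaced by
$\ind\{Y\le\zeta_0\}$. Put $\xi=\xi_{\psi_0}$, which is bounded. A threshold
$\zeta$ misplaces exactly the subjects with $Y$ in
$I_\zeta=(\zeta\wedge\zeta_0,\zeta\vee\zeta_0]$. The terms
$\log(n\Delta A(V))$ do not involve $\zeta$, so
\begin{equation}\label{cancel}
n\bigl\{L_n(\hat\psi_n,\zeta)-L_n(\hat\psi_n,\zeta_0)\bigr\}
=\sum_{i:\,Y_i\in I_\zeta}\xi_{\hat\psi_n}(X_i).
\end{equation}
By lemma~\ref{l:reg}(ii) and theorem~\ref{t:cons},
\begin{equation}\label{close}
\epsilon_n:=\|\xi_{\hat\psi_n}-\xi\|_\infty\to0\quad\text{almost surely}.
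\end{equation}
The following two lemmas show that sums of the $\xi(X_i)$ have enough negative
drift to absorb an error $\epsilon_n$ in every term.

\begin{lemma}\label{l:marks}
The law of $\xi$ given $Y=y$ has nonpositive mean. It converges weakly to a
law $\Pi_-$ as $y\uparrow\zeta_0$ and to a law $\Pi_+$ as
$y\downarrow\zeta_0$, and both limits have strictly negative mean.
\end{lemma}

\begin{lemma}\label{l:walk}
There is an $\epsilon>0$ such that, with
$S_n(\zeta)=\sum_{i:\,Y_i\in I_\zeta}\{\xi(X_i)+\epsilon\}$,
\[
M_n:=\sup\bigl\{n|\zeta-\zeta_0|:\ \zeta\in[a,b],\ S_n(\zeta)\ge0\bigr\}
=O_P(1).
\]
\end{lemma}

\begin{theorem}\label{t:rate}
$n(\hat\zeta_n-\zeta_0)=O_P(1)$, and the number $N_n$ of subjects with
$Y_i\in I_{\hat\zeta_n}$ is $O_P(1)$.
\end{theorem}

{\it Proof.} At $\zeta=\hat\zeta_n$ the left side of~(\ref{cancel}) is
nonnegative. Once $\epsilon_n\le\epsilon$, this gives
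$S_n(\hat\zeta_n)\ge0$, and so $n|\hat\zeta_n-\zeta_0|\le M_n$. For fixed $M$,
the expected number of $Y_i$ within $M/n$ of $\zeta_0$ tends to $2\lambda M$,
which gives the second claim. $\Box$

\section{Weak convergence of the estimators}

\subsection{The limit law of the change-point estimator}
For $\zeta=\zeta_0+u/n\in[a,b]$, let $\hat Q_n(u)$ be the
sum~(\ref{cancel}), and let $Q_n(u)$ be the same sum with $\xi$ in place of
$\xi_{\hat\psi_n}$. Then $\hat u_n=n(\hat\zeta_n-\zeta_0)$ maximizes
$\hat Q_n$.

To define the limit, take a Poisson process of rate $\lambda$ on $\re$. Give
its points independent marks, with law $\Pi_-$ to the left of $0$ and $\Pi_+$
to the right. Let $Q(u)$ be the sum of the marks in $(u\wedge0,u\vee0]$. This
is the two-sided compound Poisson process of \cite{ks06}. By
lemma~\ref{l:marks} it tends to $-\infty$ in both directions, so it attains
its maximum.

A \emph{cell} is an interval $[v,v')$ between consecutive points: Poisson
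points for $Q$, and the points $n(Y_i-\zeta_0)$ for $Q_n$ and $\hat Q_n$. Each
process is constant on its cells. The second proviso is
\begin{itemize}
\item[U:] Almost surely, $Q$ attains its maximum on only one cell,
$[v^-,v^+)$.
\end{itemize}
This holds if $\Pi_-$ and $\Pi_+$ have no atoms, since the values on two cells
then differ by a continuous random variable. Absence of atoms is condition B5
of \cite{ks06}, which is imposed there only for inference.

Let $\UU_n(h)=\GG_nU_0h$. By lemma~\ref{l:reg}, $\UU_n\leadsto\UU$ in
$\ell^\infty(\HH_1)$ for a tight centered Gaussian process $\UU$. We take
$\UU$ independent of the marked Poisson process.

\begin{theorem}\label{t:cp}
(i) For every $M>0$, $\sup_{|u|\le M}|\hat Q_n(u)-Q_n(u)|=o_P(1)$, and
$(Q_n,\UU_n)\leadsto(Q,\UU)$ in $D[-M,M]\times\ell^\infty(\HH_1)$, where
$D[-M,M]$ has the Skorohod topology. Also
$Q_n(\hat u_n)=\max Q_n-o_P(1)$.

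(ii) Assume U. With probability tending to one, $Q_n$ and $\hat Q_n$ have the
same set of maximizers, and it is a single cell $[v_n^-,v_n^+)$. Moreover
$(v_n^-,v_n^+,\UU_n)\leadsto(v^-,v^+,\UU)$.
\end{theorem}

\begin{remark}
The likelihood does not distinguish between the points of a cell, and
part~(ii) covers every continuous rule for choosing one. If $\hat\zeta_n$ is
taken to be an order statistic of the $Y_i$, then $\hat u_n\leadsto v^-$. The
point of $[v_n^-,v_n^+]$ nearest to $0$ converges to the point of $[v^-,v^+]$
nearest to $0$, which is the variable $\hat v_Q$ of \cite{ks06}.
\end{remark}

\subsection{Asymptotic normality and adaptivity of the regular parameters}

\begin{theorem}\label{t:norm}
Uniformly in $h\in\HH_1$,
\[
\sqrt n(\hat\psi_n-\psi_0)(h)=\GG_n\tilde l(h)+o_P(1),
\qquad\tilde l(h)=U_0\sigma^{-1}h .
\]
Hence $\sqrt n(\hat\psi_n-\psi_0)$ converges weakly in $\ell^\infty(\HH_1)$ to
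a tight centered Gaussian process with covariance
$P[\tilde l(h)\tilde l(\tilde h)]$. It is asymptotically independent of $Q_n$
and, under U, of $(v_n^-,v_n^+)$ and so of $\hat u_n$ chosen by any of the
rules above.
\end{theorem}

\begin{remark}
The function $\tilde l(h)$ is a score in the model with $\zeta_0$ known. By
lemma~\ref{l:info}, $P[\tilde l(h)\,U_0\tilde h]=\psi^{\tilde h}(h)$, which is
the derivative of $\psi(h)$ along the path with score $U_0\tilde h$. These two
properties define the efficient influence function
\cite[section~25.3]{v98}. Thus $\hat\psi_n$ attains the efficiency bound of
the model with known threshold, whether or not U holds.
\end{remark}

\section{Two counterexamples}
Both examples satisfy the conditions of section~2 of \cite{ks06} as literally
written. In both, $\Lambda(u)=e^{-u}$, $\tau=1$, $\zeta_0=0$,
$[a,b]=[-\frac12,\frac12]$ and $Y$ is uniform on $[-1,1]$. The covariate
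$Z=Z_2$ is constant in time, uniform on $\{0,1\}$ and independent of $Y$. We
take $\hat\zeta_n$ to be the smallest maximizer. When $\zeta$ increases past a
subject's $Y$, the function $nL_n(\psi,\zeta)$ jumps by
\[
J_\psi=(e^{\alpha+\eta Z}-1)e^{\beta Z}A(V)-\delta(\alpha+\eta Z).
\]

{\it Example 1: the rate fails if A1 fails under $\LL_\pm$.} Let
$\alpha_0=-1$, $\eta_0=\beta_0=0$ and $A_0(t)=t$. Given $(Z,Y)$, let $C=1$
with probability $|Y|$ and $C=|Y|$ otherwise. Then A1 holds under $P$, but
$C=0$ under $\LL_\pm$. The proof of theorem~\ref{t:cons} uses A1 only under
$P$, so eventually $J_{\hat\psi_n}\le0$ for all censored subjects. Since
$P(\delta=1\mid Y)\le2|Y|$, all subjects with $|Y_i|\le M/n$ are censored with
probability tending to one. Then $L_n(\hat\psi_n,\cdot)$ is nonincreasing on
$[-M/n,M/n]$, and so $P(|\hat u_n|\ge M)\to1$ for every $M$.

\medskip
{\it Example 2: asymptotic independence fails without U.} Let $C=1$,
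$\alpha_0=0$, $\eta_0=1$, $\beta_0=-\log\kappa$ and $A_0(t)=\kappa t$, where
$\kappa>0$ is small. If $Z=0$, then $J_{\psi_0}=0$. If $Z=1$, then
$J_{\psi_0}=(e-1)V-\delta$, whose law on either side of $0$ is free of
$\kappa$ and has its only atom at $e-1$. A nonempty sum of jumps of the second
kind is therefore almost surely nonzero. So $Q$ is maximal on exactly one
interval between consecutive points with $Z=1$, and the points with $Z=0$ cut
this interval into cells. Let $v'\le v''$ be the left ends of the first and
last of these cells. Their laws are free of $\kappa$, and they differ because
$P(v'<v'')>0$.

A subject with $Z=0$ is censored with probability $e^{-\kappa}$, and then
$J_{\hat\psi_n}=(e^{\hat\alpha_n}-1)\hat A_n(1)$ has the sign of
$\hat\alpha_n$. Apply the proof of theorem~\ref{t:cp} with $(\delta,Z)$ added
to the marks, using the cells of the points with $Z=1$ in part~(ii). It shows
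that $\hat u_n$ lies in the maximizing interval of $Q_n$ with probability
tending to one. With theorem~\ref{t:norm}, it also shows that the sign of
$\hat\alpha_n$ is asymptotically a fair coin, independent of the marked
points. If all subjects with $Z=0$ in that interval are censored, the NPMLE
selects its last cell when $\hat\alpha_n>0$ and its first when
$\hat\alpha_n<0$. The limiting probability that they are all censored tends to
one as $\kappa\to0$. Hence the conditional laws of $\hat u_n$ given the two
signs approach those of $v''$ and $v'$, as $n\to\infty$ and then $\kappa\to0$.
For small $\kappa$, therefore, $\hat u_n$ and $\sqrt n\hat\alpha_n$ are not
asymptotically independent. The same argument applies to the point of the
selected cell nearest to $0$.

\section{Proofs}
Besides elementary analysis and probability, we use the following standard
facts.
\begin{itemize}
\item[F1:] A uniformly bounded class is Donsker if it consists of monotone
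functions of one real variable, or if it is a family $\{f_t\}$ that increases
pointwise with a real index $t$. See \cite[theorems~2.5.6 and~2.7.5]{vw96}; in
the second case, grouping the $f_t$ by their means gives $O(\epsilon^{-2})$
brackets of $L_2(P)$-size $\epsilon$.
\item[F2:] The Donsker property is preserved by taking subclasses, uniform
closures and symmetric convex hulls, and by applying a Lipschitz function to
finitely many uniformly bounded Donsker classes
\cite[theorems~2.10.1--2.10.3 and~2.10.6]{vw96}. A Donsker class is
Glivenko--Cantelli, and $\GG_n$ is asymptotically $L_2(P)$-equicontinuous on
it \cite[section~2.1]{vw96}.
\item[F3:] On a Banach space, a one-to-one operator that is the sum of a
boundedly invertible operator and a compact operator is boundedly invertible
\cite[lemma~25.93]{v98}.
\item[F4:] A sum of $j$ independent variables with values in $[-K,K]$ exceeds
its mean by $j\epsilon$ or more with probability at most
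$\exp\{-j\epsilon^2/(2K^2)\}$ \cite{h63}.
\end{itemize}

{\it Proof of lemma~\ref{l:lin}.} With $\tilde Z$ an independent copy of $Z$,
put
\[
\Sigma(\LL)=\int\mathrm{var}_\LL Z(t)\,dA_0(t)
=\tfrac12E_\LL\int(Z-\tilde Z)(Z-\tilde Z)'\,dA_0 .
\]
The matrices $\Sigma(\LL_\pm)$ are positive definite by B3, C3 and the
left-continuity of $t\mapsto\mathrm{var}\,Z(t)$. The second expression is
weakly continuous in $\LL$, so $\Sigma(\LL_y)$ is positive definite for
$y\neq\zeta_0$ near $\zeta_0$. The hypothesis gives $v'\Sigma(\LL)v=0$. Hence
$v=0$, and then $f=0$ almost everywhere. $\Box$

\medskip
{\it Proof of lemma~\ref{l:reg}.} By A2 and submultiplicativity,
$\gamma\mapsto e_\theta$ is a smooth map into $BV$. On bounded sets, this map
and its first two derivatives are bounded uniformly in $X$ and $\zeta$. Also
$\|r_h\|_v\le K$. So $R_\theta r_h$ is bounded and, by~(\ref{parts}),
Lipschitz in $\psi$. This includes $R_\theta1$, which is the case $h=(0,1)$.
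On compact sets, $g_\delta$ and $\dot g_\delta$ are Lipschitz and
$\dot g_\delta$ is bounded away from zero. This proves (i), (ii) and the
boundedness in~(iii).

By F1, F2 and the Jordan decomposition, the classes $\{\ind\{V\ge t\}\}$,
$\{\ind\{Y>\zeta\}\}$, $\{f(V):\|f\|_v\le1\}$ and the coordinates of
$\{Z(t)\}$ are Donsker. So are bounded sets of constants and single bounded
functions. By F2, the class $\mathcal E=\{r_h(t)e_\theta(t)\}$, indexed by
$(t,\gamma,\zeta,h)$, is Donsker. Replacing $A$ by the step function
$\lfloor jA\rfloor/j$ turns $R_\theta r_h$ into a member of $M$ times the
symmetric convex hull of $\mathcal E$, and changes it by at most $K/j$,
by~(\ref{parts}). So $\{R_\theta r_h\}$ is Donsker. One more application of F2
gives~(iii). $\Box$

\medskip
{\it Proof of lemma~\ref{l:bound}.} Since $\gamma'Z^\zeta$ is bounded,
$R_\theta1\ge A(V)/K$, and (\ref{growth}) gives
$l_\theta\le K-(\delta+c_0)B(V)$. Also
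$e^{-B}\Delta A=1-e^{-\Delta B}\le\Delta B$. Therefore
\[
\delta\log(n\Delta A(V))+l_\theta
\le K+\log\bigl(1+n\delta\Delta B(V)\bigr)-c_0B(\tau)\ind\{V=\tau\}.
\]
The observed failure times are almost surely distinct, so
$\pp_n\{n\delta\Delta B(V)\}=\sum_i\delta_i\Delta B(V_i)\le B(\tau)$.
Jensen's inequality now gives~(\ref{coercive}).

On the other hand $L_n(\gamma_0,F_n,\zeta_0)\ge-K$, because $n\Delta F_n=1$ at
each failure time. Since $\pp_n\{V=\tau\}\to P(V=\tau)>0$, there is a constant
$M$ such that eventually $L_n(\theta)<L_n(\gamma_0,F_n,\zeta_0)$ whenever
$A(\tau)>M$. Deleting the mass of $A$ away from the failure times cannot
decrease $L_n$, as $\dot g_\delta>0$. For each of the finitely many splits of
the sample made by $\zeta$, it remains to maximize an upper semicontinuous
function of $\gamma$ and the jumps over a compact set. $\Box$

\medskip
{\it Proof of theorem~\ref{t:cons}.} Work on the almost sure event on which
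lemma~\ref{l:bound} holds, $\|F_n-F\|_\infty\to0$, $\pp_n\{V=\tau\}\to
P(V=\tau)$, and $(\pp_n-P)l_\theta\to0$ uniformly over $A(\tau)\le M$ for
every $M$. By lemma~\ref{l:reg}(i), the functions $\hat w_n$ are eventually
bounded in $BV$ and bounded away from zero. By Helly's theorem, any
subsequence has a further subsequence along which $\hat w_n\to w$ pointwise,
$\hat\gamma_n\to\gamma$, and $\hat\zeta_n\to\zeta$ monotonically. Then
$\ind\{y>\hat\zeta_n\}$ converges to an indicator $\chi(y)$, equal to
$\ind\{y>\zeta\}$ except possibly at $y=\zeta$.

Put $\varphi=w_0/w$. By (\ref{self}), (\ref{parts}) and dominated convergence,
uniformly on $[0,\tau]$,
\[
\hat A_n=\int_0^{\cdot}\frac{dF_n}{\hat w_n}\to
A:=\int_0^{\cdot}\varphi\,dA_0,\qquad
A_n:=\int_0^{\cdot}\frac{dF_n}{w_0}\to A_0 .
\]
Let $\theta_n=(\gamma_0,A_n,\zeta_0)$, and let $\theta=(\gamma,A,\zeta)$ with
$\chi(Y)$ as its regime indicator. The same two tools and
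lemma~\ref{l:reg}(ii) give
\[
0\le L_n(\hat\theta_n)-L_n(\theta_n)
=\int\log\frac{w_0}{\hat w_n}\,dF_n+\pp_n(l_{\hat\theta_n}-l_{\theta_n})
\to P\log\frac{p_\theta}{p_{\theta_0}} .
\]
Jensen's inequality forces $p_\theta=p_{\theta_0}$ almost everywhere. On
$\{C=\tau\}$ these densities determine the survival functions~(\ref{model}) on
$[0,\tau]$. By A1, the two survival functions thus agree for almost every
$(Z,Y)$. As $\Lambda$ is strictly decreasing,
\[
\log\varphi(t)+\beta'Z(t)+[\alpha+\eta'Z_2(t)]\chi(Y)
=\beta_0'Z(t)+[\alpha_0+\eta_0'Z_2(t)]\ind\{Y>\zeta_0\}
\]
almost everywhere for $P\times dA_0$. For almost every $y$ near $\zeta_0$,
lemma~\ref{l:lin} gives
\[
\beta+(0,\eta)\chi(y)=\beta_0+(0,\eta_0)\ind\{y>\zeta_0\},\qquad
\log\varphi+\alpha\chi(y)=\alpha_0\ind\{y>\zeta_0\}\quad dA_0\text{-a.e.}
\]
By C2, at least one right side jumps at $\zeta_0$. So $\chi$ does too, and
$\zeta=\zeta_0$. Taking $y<\zeta_0$ gives $\beta=\beta_0$ and $A=A_0$. Taking
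$y>\zeta_0$ then gives $(\alpha,\eta)=(\alpha_0,\eta_0)$. Every subsequential
limit is thus $\theta_0$. $\Box$

\medskip
{\it Proof of lemma~\ref{l:info}.} Let $\theta=(\psi,\zeta_0)$ and
$d\nu=(\gamma-\gamma_0)'Z^{\zeta_0}\,dA_0+d(A-A_0)$. The smoothness of
$\gamma\mapsto e_\theta\in BV$ and~(\ref{parts}) give
\[
R_\theta r_h-R_0r_h=\int r_he_0\,d\nu+O(\|\psi-\psi_0\|^2),
\]
uniformly in $X$ and $h\in\HH_1$. Since $\ddot g_\delta$ is continuous, it
follows that $U_\theta h-U_0h=-\int k_h\,d\nu+o(\|\psi-\psi_0\|)$, again
uniformly. Taking expectations proves~(\ref{deriv}).

Next let $\theta_s=(\psi_0+s\psi^{\tilde h},\zeta_0)$, a path with score
$U_0\tilde h$. Differentiate $P_{\theta_s}U_{\theta_s}h=0$ at $s=0$, noting
that the integrands and their derivatives are bounded. By~(\ref{deriv}), the
result is $P[U_0\tilde h\cdot U_0h]=\psi^{\tilde h}(\sigma h)$.

The operator $\sigma_1(c,f)=(c,w_0f)$ is boundedly invertible, and the
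definition of $k_h$ gives
\begin{equation}\label{compact}
\|(\sigma-\sigma_1)h\|\le K\Bigl(|c|+\int|f|\,dA_0\Bigr).
\end{equation}
By Helly's theorem, every bounded sequence in $\HH$ has a subsequence that is
Cauchy for the seminorm on the right. So $\sigma-\sigma_1$ is compact, and by
F3 it suffices to show that $\sigma$ is one-to-one.

If $\sigma h=0$, then $P(U_0h)^2=0$. Given $C=\tau$ and $(Z,Y)$, failures have
a positive density on $[0,\tau]$ with respect to $dA_0$. By A1, the equation
$U_0h=0$ at $(V,\delta)=(t,1)$ therefore gives
$|r_h(t)|\le K\int_0^t|r_h|\,dA_0$ almost everywhere for $P\times dA_0$. By
Gronwall's inequality, $r_h=0$ almost everywhere. Lemma~\ref{l:lin} with
$y<\zeta_0$ shows that the $\beta$-component of $c$ vanishes and that
$\int|f|\,dA_0=0$. With $y>\zeta_0$ it shows that the rest of $c$ vanishes.
Now (\ref{compact}) gives $\sigma_1h=0$, so $h=0$. $\Box$

\medskip
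{\it Proof of lemma~\ref{l:marks}.} Given $(C,Z,Y)$, the variable $e^\xi$ is
the ratio of the densities of $(V,\delta)$ in the wrong and the true regime.
It has conditional mean one, so $\xi$ has nonpositive conditional mean.

Consider $y>\zeta_0$; the other side is treated in the same way. For bounded
continuous $\phi$, the function $\Phi=\phi(\xi)e^{l_0}$ depends only on
$(V,\delta,Z)$, and
\[
E[\phi(\xi)\mid C,Z,Y=y]=\int_0^C\Phi(t,1,Z)\,dA_0(t)+\Phi(C,0,Z).
\]
The right side is bounded, free of $y$, and continuous in $(C,Z)$. Indeed,
convergence of paths in $L_1(dA_0)$ implies convergence in measure, and
uniform convergence of the integrals in~(\ref{model}), which are continuous in
$t$. By B2, the law of $\xi$ thus converges to its law $\Pi_+$ when
$(C,Z)\sim\LL_+$ and $T$ follows the upper regime.

Under that law $Ee^\xi=1$, so $E\xi<0$ unless $\xi=0$ almost surely. In the
latter case the two regimes have the same survival function on $\{C=\tau\}$.
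By A1 for $\LL_+$, this means $\alpha_0+\eta_0'Z_2(t)=0$ almost everywhere for
$\LL_+\times dA_0$, which lemma~\ref{l:lin} and C2 exclude. $\Box$

\medskip
{\it Proof of lemma~\ref{l:walk}.} By lemma~\ref{l:marks} and the boundedness
of $\xi$, there are $\epsilon,\rho>0$ with $E[\xi\mid Y=y]\le-2\epsilon$ for
$0<|y-\zeta_0|\le\rho$. Take $\rho$ so small that $Y$ has a positive density
there. Since $E[\xi\mid Y]\le0$ elsewhere, we can decrease $\epsilon$ so that
also $P[\xi\ind\{Y\in I_\zeta\}]\le-2\epsilon$ whenever
$|\zeta-\zeta_0|>\rho$. The class $\{(\xi+\epsilon)\ind\{Y\in I_\zeta\}\}$ is
Glivenko--Cantelli by F1 and F2. So with probability tending to one,
$S_n(\zeta)<0$ for all such $\zeta$.

For $|\zeta-\zeta_0|\le\rho$, $S_n(\zeta)$ is a sum over the $j$ subjects
nearest to $\zeta_0$ on one side, for some $j$. Given $Y_1,\ldots,Y_n$, its
terms are independent and bounded, with means at most $-\epsilon$, so F4
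applies. If $I_{\zeta_0-M/n}$ and $I_{\zeta_0+M/n}$ each contain at least $m$
of the $Y_i$, then $n|\zeta-\zeta_0|>M$ implies $j\ge m$. Each of these two
counts is asymptotically Poisson with mean $\lambda M$. Hence
\[
\limsup_nP(M_n>M)\le2P\{\mathrm{Poisson}(\lambda M)<m\}
+2\sum_{j\ge m}e^{-j\epsilon^2/(2K^2)} .
\]
Let $M\to\infty$ and then $m\to\infty$. $\Box$

\medskip
{\it Proof of theorem~\ref{t:cp}.} Fix $M$, and call a subject \emph{near} if
$|Y_i-\zeta_0|\le M/n$. Let $\Xi_n$ be the list, in order of $i$, of the pairs
$(n(Y_i-\zeta_0),\xi(X_i))$ of the near subjects. It takes values in the
disjoint union of the spaces $([-M,M]\times\re)^j$, $j\ge0$. Its length
$|\Xi_n|$ is binomial and converges in law to a Poisson variable with mean
$2\lambda M$. Given the length, the entries are i.i.d. By B2 and
lemma~\ref{l:marks}, their law converges to that of a uniform point of
$[-M,M]$ with a mark drawn from $\Pi_-$ or $\Pi_+$ according to its sign. So
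$\Xi_n\leadsto\Xi$, the marked Poisson process on $[-M,M]$ listed in random
order.

Replace each near subject by a fresh draw from
$P(\,\cdot\mid|Y-\zeta_0|>M/n)$. Given which subjects are near and their data,
the new sample is i.i.d.\ from this conditional law. It is therefore
independent of $\Xi_n$. The replacement changes
$\UU_n(h)=n^{-1/2}\sum_iU_0h(X_i)$ by at most $K|\Xi_n|/\sqrt n=o_P(1)$,
uniformly on $\HH_1$. Hence
\begin{equation}\label{joint}
(\Xi_n,\UU_n)\leadsto(\Xi,\UU),\quad\text{with $\Xi$ and $\UU$ independent}.
\end{equation}

Call a list $x$ \emph{simple} if its locations are distinct and differ from
$0$ and $\pm M$. Simple lists form an open set, which contains $\Xi$ almost
surely. Let $Q^x(u)$ be the sum of the marks of $x$ in $(u\wedge0,u\vee0]$, for
$|u|\le M$. A small change in a simple list preserves the order and the signs
of its locations. So the endpoints of the cells, and the values of $Q^x$ on
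them, depend continuously on $x$. In particular $x\mapsto Q^x\in D[-M,M]$ is
continuous at simple lists, and (\ref{joint}) gives
$(Q_n,\UU_n)\leadsto(Q,\UU)$. By~(\ref{close}),
\begin{equation}\label{approx}
\sup_{|u|\le M}|\hat Q_n(u)-Q_n(u)|\le|\Xi_n|\,\epsilon_n=o_P(1).
\end{equation}
Both processes vanish at $0$, and once $\epsilon_n\le\epsilon$ both are
bounded above by $S_n(\zeta_0+u/n)$. All their maximizers then lie in
$[-M_n,M_n]$. As $M_n=O_P(1)$ and $M$ is arbitrary, (\ref{approx}) gives
$Q_n(\hat u_n)=\max Q_n-o_P(1)$. This proves~(i).

For (ii), let $O$ be the set of simple lists $x$ for which $Q^x$ is maximal on
only one cell, and that cell does not reach $\pm M$. Let $v(x)$ be its pair of
endpoints and $\mu(x)>0$ its margin over the other cells. The set $O$ is open,
and $v$ and $\mu$ are continuous on it. Let $E_n$ be the event that the
maximizers of $Q_n$ and of $\hat Q_n$ form the same single cell. This event
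occurs, with $(v_n^-,v_n^+)=v(\Xi_n)$, if
\[
\Xi_n\in O,\qquad\mu(\Xi_n)>2|\Xi_n|\,\epsilon_n,\qquad
\epsilon_n\le\epsilon,\qquad M_n<M .
\]
Let $\mathcal B\subset\re^2\times\ell^\infty(\HH_1)$ be open. For $s>0$, the
set $\{(x,z):x\in O,\ \mu(x)>s,\ (v(x),z)\in\mathcal B\}$ is open. Apply the
portmanteau theorem to it, use (\ref{joint}) and~(\ref{approx}), and let
$s\downarrow0$. This gives
\[
\liminf_nP\{E_n,\ (v_n^-,v_n^+,\UU_n)\in\mathcal B\}
\ge P\{\Xi\in O,\ (v(\Xi),\UU)\in\mathcal B\}-\limsup_nP(M_n\ge M).
\]
Under U, almost surely $\Xi\in O$ and $v(\Xi)=(v^-,v^+)$ whenever
$-M<v^-<v^+<M$. So the right side tends to
$P\{(v^-,v^+,\UU)\in\mathcal B\}$ as $M\to\infty$. Taking $\mathcal B$ to be
the whole space gives $P(E_n)\to1$, and general $\mathcal B$ gives the weak
convergence. $\Box$

\medskip
{\it Proof of theorem~\ref{t:norm}.} All remainders below are uniform in
$h\in\HH_1$. By theorem~\ref{t:cons}, eventually $\hat\gamma_n\in\Gamma$, and
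then $\pp_nU_{\hat\theta_n}h=0$ for all $h$. Replacing $\hat\zeta_n$ by
$\zeta_0$ alters only $N_n$ bounded terms of this average. So
$\pp_nU_{(\hat\psi_n,\zeta_0)}h=O_P(1/n)$ by theorem~\ref{t:rate}. By
lemma~\ref{l:reg}, theorem~\ref{t:cons} and asymptotic equicontinuity,
$\GG_nU_{(\hat\psi_n,\zeta_0)}h=\UU_n(h)+o_P(1)$. Combining these two facts
with~(\ref{deriv}) gives
\[
\sqrt n(\hat\psi_n-\psi_0)(\sigma h)
=\UU_n(h)+o_P\bigl(1+\sqrt n\|\hat\psi_n-\psi_0\|\bigr).
\]
By linearity and the boundedness of $\sigma^{-1}$, we may replace $h$ by
$\sigma^{-1}h$. Taking the supremum over $\HH_1$ then shows that
$\sqrt n\|\hat\psi_n-\psi_0\|=O_P(1)$, so the remainder is $o_P(1)$. This is
the stated expansion. Its leading term $\UU_n(\sigma^{-1}\,\cdot\,)$ is a
continuous function of $\UU_n$, so the other claims follow from
theorem~\ref{t:cp}. $\Box$

\end{document}
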